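\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Zp}{{\mathbb Z}_{(p)}}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\nsupp}{\operatorname{nsupp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[$A$-hypergeometric series with rational exponents]{On the denominators of $A$-hypergeometric series with arbitrary rational exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 33C70; Secondary 11A63}

\begin{abstract}
Let $\Phi_v$ be the normalized $A$-hypergeometric series attached to $v\in\Q^N$. Adolphson and Sperber characterized its $p$-integrality when the coordinates of $v$ are $p$-integral and lie in $[-1,0]$. We remove both hypotheses. For every $v$ and $p$ we give a criterion for $p$-adic boundedness, the exact order of logarithmic growth, and a finite test for $p$-integrality. The set of primes at which $\Phi_v$ is integral is eventually periodic and can be computed. For nonconfluent series we give a formula for the least $p$-ordinal of a coefficient, valid above a bound whose order of magnitude in $v$ is best possible. This extends Christol's criterion to several variables and answers two questions of Adolphson and Sperber.
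\end{abstract}
\maketitle

\section{Introduction}

The study of denominators of hypergeometric series goes back to Landau's criterion \cite{L} for ratios of factorials. For the classical series in one variable, Dwork \cite{D} gave sufficient conditions for $p$-integrality, and Christol \cite{C} determined which series are $p$-integral for almost all $p$. The dependence on the residue class of $p$ was examined in \cite{FGM,CFV}. Recently Caruso and F\"urnsinn \cite{CF} gave algorithms that find, for a classical series with arbitrary rational parameters, the least $p$-ordinal of a coefficient and the set of primes at which the series is integral.

In several variables, the general results known to us are those of Adolphson and Sperber \cite{AS1,AS2}. They concern exponents in $[-1,0]$, and the main criterion involves an infimum whose computation is left open in both papers. The purpose of this article is to treat all rational exponents and all primes, and to do so effectively.

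Let $A=\{{\bf a}_1,\dots,{\bf a}_N\}\subseteq\Z^n$, viewed also as an $n\times N$ matrix, with kernels $L\subseteq\Z^N$ and $L_\R\subseteq\R^N$. For $x\in\R^N$ write $\sigma(x)=\sum_i x_i$, $\|x\|=\max_i|x_i|$, and $\nsupp(x)=\{i\mid x_i\in\Z_{<0}\}$. The set $A$ is {\it nonconfluent\/} if $\sigma$ vanishes on $L$. Fix $v\in\Q^N$ and put
\[ L_v=\{l\in L\mid \nsupp(v+l)=\nsupp(v)\}. \]
For a prime $p$, choose $\pi$ with $\pi^{p-1}=-p$. The normalized series of \cite{AS1} is
\begin{equation}
\Phi_v(\lambda)=\sum_{l\in L_v}c_l\lambda^{v+l},\qquad
c_l=\pi^{\sigma(l)}\,\frac{\prod_{l_i<0}v_i(v_i-1)\cdots(v_i+l_i+1)}{\prod_{l_i>0}(v_i+1)(v_i+2)\cdots(v_i+l_i)}.
\end{equation}
Up to the scaling by $\pi$, it solves the $A$-hypergeometric system with parameter $Av$ when $v$ has {\it minimal negative support}, that is, when no $\nsupp(v+l)$, $l\in L$, is strictly contained in $\nsupp(v)$ \cite[Proposition 3.4.13]{SST}. We do not impose this condition. Define
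\[ \nu_p(T)=\min\{\ord c_l\mid l\in L_v,\ \|l\|\le T\},\qquad \nu_p=\inf_T\nu_p(T). \]
Since $c_0=1$, the series is $p$-integral exactly when $\nu_p=0$. It is $p$-adically bounded exactly when $\nu_p>-\infty$.

Let $\N=\{0,1,2,\dots\}$ and $\Zp=\Q\cap\Z_p$. For $x\in\Q^N$, let $s_b(x)$ be the sum of the first $b$ $p$-adic digits of all the $p$-integral coordinates of $x$. The {\it weight\/} of $x$ is $w(x)=\lim_{b\to\infty}s_b(x)/b$, and $w(X)$ denotes the infimum of $w$ on a set $X$. Put $R=(\Zp\cap[-1,0])^N$ and $R_\beta=\{r\in R\mid Ar=\beta\}$. Theorem 1.5 of \cite{AS1} states that, for $v\in R_\beta$, the series $\Phi_v$ is $p$-integral if $w(v)=w(R_\beta)$ and is unbounded otherwise.

For general $v$ we need a substitute for $R_\beta$. Consider the cone and the linear form
\begin{gather*}
C_v=\{z\in L_\R\mid \text{$z_i\ge0$ if $v_i\in\N$, and $z_i\le0$ if $v_i\in\Z_{<0}$}\},\\
\mu(z)=\sum_{v_i\notin\Zp}\Big(\frac1{p-1}-\ord v_i\Big)z_i.
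\end{gather*}
If $\mu\ge0$ on $C_v$, let $W$ be the linear span of the face $C_v\cap\ker\mu$, and set
\begin{equation}
X_v=v+L_v+(W\cap\Zp^N),\qquad \delta_p=\frac{w(v)-w(X_v)}{p-1}\ge0.
\end{equation}
When $v$ is $p$-integral we have $\mu=0$, and $X_v$ is the set of $p$-integral rational points of
\[ Y_v=v+L_v+\operatorname{span}(C_v). \]
This finite union of parallel affine spaces is the Zariski closure of the set of exponents of $\Phi_v$.

Let $D$ be the least common denominator of the $v_i$, and let $\kappa\geq1$ be the least common multiple of the nonzero minors of $A$. Put
\[ E=\kappa D,\qquad K=(2\kappa+1)^N,\qquad B_0=4N^2\kappa^2D,\qquad B_1=B_0(1+\|v\|). \]

\begin{theorem}\label{main}
Let $v\in\Q^N$ and let $p$ be any prime. If $\mu$ takes a negative value on $C_v$, then $\nu_p(T)\le-cT$ for some $c>0$ and all large $T$. Otherwise the following hold.\\
{\bf (a)} The weight attains its infimum on $X_v$, and
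\[ \nu_p(T)=-\delta_p\log_pT+O(1)\quad\text{as $T\to\infty$.} \]
In particular, $\Phi_v$ is $p$-adically bounded if and only if $w(v)=w(X_v)$.\\
{\bf (b)} Suppose that $p^a\equiv1\pmod D$ with $a\ge1$. If $w(v)=w(X_v)$, then $\nu_p=\nu_p(B_1p^{aK})$. Thus $\Phi_v$ is $p$-integral if and only if $w(v)=w(X_v)$ and the $c_l$ with $\|l\|\le B_1p^{aK}$ are $p$-integral.\\
{\bf (c)} Whether or not $p$ divides $D$, the numbers $w(X_v)$ and $\nu_p$ can be computed from $A$, $v$, and $p$.
\end{theorem}

The second condition in (b) cannot be omitted: for $v\notin R$, a series may be bounded but not integral at infinitely many primes (Example 2).

Theorem \ref{main} is proved in Section 2. In Section 3 we show how to compute $w(R_\beta)$ and decide whether it is attained, which is the problem raised after Theorem 1.5 in both \cite{AS1} and \cite{AS2}. We also show that every $\beta\in A\Zp^N$ is the parameter of a $p$-integral formal solution; Theorem 6.1 of \cite{AS1} provides a $p$-integral series only after a translation of $\beta$. In Section 4 we let $p$ vary and prove the following.

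\begin{theorem}\label{periodic}
Let $p$ run through the primes in an invertible residue class modulo~$E$. Beyond a computable bound, $(p-1)\delta_p$ is a computable polynomial in $p$ of degree at most one, and $(p-1)\nu_p$ is either such a polynomial or identically $-\infty$. Hence the set of primes at which $\Phi_v$ is integral (or bounded) differs from a union of classes modulo $E$ by a finite set, and both the classes and the finite set can be computed.
\end{theorem}

In particular, one can decide whether a nonconfluent series $\Phi_v$ has integer coefficients.

For large $p$ there are formulas in which no digits appear. For $t\in\R\setminus\Z$ let $\br t\in(-1,0)$ be congruent to $t$ modulo $\Z$. Put $\br t=0$ for $t\in\N$ and $\br t=-1$ for $t\in\Z_{<0}$. Apply this to vectors coordinatewise, and set $\eta(x)=-\sigma(\br x)$. A {\it flat\/} is a nonempty set obtained from one of the affine spaces making up $Y_v$ by prescribing integer values for some (possibly none) of the coordinates. For a flat $F$ and a positive integer $j$ prime to $E$, define
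\begin{equation}\label{defe}
e_j(F)=\inf_x\eta(jx)-\eta(jv),
\end{equation}
where $x$ runs over the points of $F$ such that $jx_i\notin\Z$ for each coordinate that is nonconstant on $F$. We shall see that these numbers take finitely many values and depend on $j$ only modulo $E$. For $p\nmid E$, choose positive integers $h,a$ with $hp\equiv p^a\equiv1\pmod E$, and put
\begin{equation}
\delta_p^*=-\min_F\frac1a\sum_{k=1}^a e_{h^k}(F),\qquad
\nu_p^*=\inf_{F_1\subseteq\dots\subseteq F_b}\ \sum_{k=1}^b e_{h^k}(F_k).
\end{equation}
The infimum is over chains of flats of all lengths $b\ge0$, with repetitions allowed. Both quantities depend only on $p$ modulo $E$.

\begin{theorem}\label{formula}
{\bf (a)} If $A$ is nonconfluent, then $\delta_p=\delta_p^*$ for $p>B_0$ and $\nu_p=\nu_p^*$ for $p>B_1$.\\
{\bf (b)} For any $A$ and all large $p$, we have $\delta_p=\delta_p^*+O(1/p)$, and $\Phi_v$ is bounded if and only if $\delta_p^*=0$. In the bounded case $\nu_p=\nu_p^*+O(1/p)$.
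\end{theorem}

Part (a) yields an extension of the criteria of Landau and Christol to all nonconfluent $A$-hypergeometric series with rational exponents.

\begin{corollary}\label{christol}
For nonconfluent $A$ the following are equivalent.\\
{\bf (i)} The series $\Phi_v$ is $p$-integral for all but finitely many $p$.\\
{\bf (ii)} The series $\Phi_v$ is $p$-integral for all $p>B_1$.\\
{\bf (iii)} One has $\eta(jx)\ge\eta(jv)$ for every rational point $x\in Y_v$ and every positive integer $j$ prime to the denominators of $x$ and $v$.
\end{corollary}

These results are proved in Section 5. In Section 6 we deduce the converse of the integrality criterion \cite[Theorem 5.6 and Corollary 5.7]{AS2}, which was left open there. We also show that $B_0$ and $B_1$ are optimal up to a factor depending only on~$A$. We have not tried to optimize that factor, and we do not consider irrational $v$.

Several of our tools come from earlier work. The digit formula of Lemma \ref{val} is \cite[Corollary 2.8]{AS1}. Cutting a string of digits where a lattice point recurs is an idea of Blache \cite{B}, also used in \cite[Section 6]{AS1}. In one variable, the computation of $\nu_p$ is reduced to a shortest path problem in \cite{CF}, and a bound of the same shape as $B_1$ appears in \cite{CFV}.

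\section{Proof of Theorem \ref{main}}

We first collect some facts about digits. For $t=\sum_k t_kp^k\in\Zp$, $0\le t_k<p$, put $t^{(b)}=\sum_{k<b}t_kp^k$ and $\tau t=(t-t_0)/p$. Then
\[ t=t^{(b)}+p^b\tau^bt,\qquad t_k=\tau^kt-p\tau^{k+1}t. \]
The map $\tau$ preserves each of the sets $\N$, $\Z_{<0}$, and $\Zp\setminus\Z$. We use the same notation for vectors.

\begin{lemma}\label{shift}
Let $t\in M^{-1}\Z$, where $M$ is a positive integer prime to $p$, and let $h>0$ satisfy $hp\equiv1\pmod M$. Then $\tau^kt\equiv h^kt\pmod\Z$ for all $k$, and $\tau^kt=\br{h^kt}$ if $p^k>M|t|$.
\end{lemma}

\begin{proof}
We have $\tau^kt\in M^{-1}\Z$ and $p^k\tau^kt\equiv t\pmod \Z$, whence the congruence. If $p^k>M|t|$, then $\tau^kt=(t-t^{(k)})/p^k$ is at distance less than $1/M$ from $[-1,0]$, so it lies in that interval. If $t$ is an integer, $\tau^kt$ is negative exactly when $t$ is.
\end{proof}

It follows that for $x\in M^{-1}\Z^N$ and $p^a\equiv1\pmod M$ we have $s_b(x)=bw(x)+O(1)$ and
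\begin{equation}\label{weight}
w(x)=\frac{p-1}a\sum_{k=0}^{a-1}\eta(p^kx).
\end{equation}

\begin{lemma}\label{val}
Let $v,x\in\Zp^N$ satisfy $Ax=Av$, and put $l=x-v$. If $l\in L_v$, then $\tau^bx=\tau^bv$ whenever $p^b>D(\|v\|+\|l\|)$. Conversely, if $\tau^bx=\tau^bv$, then $l\in L_v$, $\|l\|<p^b$, and
\[ (p-1)\ord c_l=s_b(x)-s_b(v). \]
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{shift}. If $\tau^bx=\tau^bv$, then $l=x^{(b)}-v^{(b)}$ and $\nsupp(x)=\nsupp(v)$, so $l\in L_v$ and $\|l\|<p^b$. Increasing $b$ does not change $s_b(x)-s_b(v)$, so we may take $b$ large. For $t\ne-1$, adding $1$ to $t$ turns exactly $\ord(t+1)$ digits from $p-1$ into $0$ and raises the next digit by $1$. Thus for large $b$
\[ s_b(t+1)-s_b(t)=(p-1)\ord\frac{\pi}{t+1}. \]
Sum this over the unit steps between $v_i$ and $x_i$, none of which joins $-1$ to $0$, and then over $i$.
\end{proof}

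If $v$ is not $p$-integral, let $I=\{i\mid v_i\in\Zp\}$. The factors of $c_l$ with $i\notin I$, including their powers of $\pi$, contribute exactly $\mu(l)$ to $\ord c_l$. Replace $v_i$ by $1/(p+1)$ for $i\notin I$. This preserves $L_v$ and $C_v$ and translates $X_v$. Keep the original $c_l$, $\mu$, and $W$, let $D$ and $E$ refer to the new $v$, and agree that $s_b$ and $w$ count only the coordinates in $I$. With these conventions, used in this section only, we have $p\nmid D$. The proof of Lemma \ref{val} works coordinate by coordinate, so
\begin{equation}\label{ord}
\ord c_l=\mu(l)+\frac{s_b(v+l)-s_b(v)}{p-1}\quad\text{if $\tau^b(v+l)=\tau^bv$.}
\end{equation}

By a {\it coordinate subspace\/} we mean a space $\{z\in L_\R\mid z_i=0\text{ for }i\in S\}$. The span of any face of $C_v$ is of this form. A {\it box\/} is a product of $N$ compact intervals, which may be points. The next lemma is standard.

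\begin{lemma}\label{poly}
Let $V$ be a coordinate subspace.\\
{\bf (a)} Every $z\in V$ is a sum of at most $N$ terms $\alpha g$, where $\alpha>0$, $g\in L\cap V$, $\|g\|\le\kappa$, and $g_iz_i>0$ whenever $g_i\ne0$. In particular, $z$ is within $N\kappa/2$ of a point of $L\cap V$.\\
{\bf (b)} If $u$ and the corners of a box $\Pi$ lie in $M^{-1}\Z^N$, then the vertices of $(u+V)\cap\Pi$ lie in $(\kappa M)^{-1}\Z^N$.
\end{lemma}

\begin{proof}
Part (a) is the decomposition into circuits \cite[Chapter 4]{St}. If $z\neq0$, choose a nonzero $g\in L_\R$ of minimal support subject to the sign condition. The relations supported in that set form a line, so by Cramer's rule $g$ may be scaled to be integral with $\|g\|\le\kappa$. Subtract from $z$ the largest multiple of $g$ that reverses no sign. This shrinks the support, and we repeat. Rounding the coefficients gives the last assertion.

For (b), consider at a vertex the indices $i\notin S$ for which the $i$-th coordinate is not an endpoint of the $i$-th interval. The corresponding ${\bf a}_i$ are linearly independent, and Cramer's rule applies again.
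\end{proof}

We now attach a directed graph to a coordinate subspace $W$ and an integer $D$ prime to $p$. Let $q:\R^N\to\R^N/W$ be the projection, and give the target the quotient norm. The vertices are the points of the lattice $\Lambda=q(D^{-1}\Z^N)$. There is an edge $\gamma\to\gamma'$ with {\it label\/} $d\in\{0,\dots,p-1\}^N$ whenever
\[ \gamma=q(d)+p\gamma'. \]
Its {\it cost\/} is $\sum_{i\in I}d_i$, and the cost of a walk is the sum of the costs of its edges. Put
\[ P(\gamma)=\{r\in[-1,0]^N\mid q(r)=\gamma\},\qquad \Gamma=\{\gamma\in\Lambda\mid P(\gamma)\ne\emptyset\}. \]
The set $\Gamma$ is finite. By Lemma \ref{poly}(b), the vertices of $P(\gamma)$ lie in $E^{-1}\Z^N$.

If $x\in\Zp^N$ and $q(x)\in\Lambda$, then $q(\tau x)\in p^{-1}\Lambda\cap\Zp\Lambda=\Lambda$. So the points $q(\tau^kx)$ form a walk, whose first $b$ edges cost $s_b(x)$. Conversely, take a walk $\gamma_0\to\dots\to\gamma_b$ with labels $d_0,\dots,d_{b-1}$ and put $u=\sum_kd_kp^k$. Then
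\begin{equation}\label{walk}
\gamma_0=q(u)+p^b\gamma_b.
\end{equation}
If $y\in\Zp^N$ and $q(y)=\gamma_b$, then $x=u+p^by$ satisfies $\tau^bx=y$, and the walk of $x$ begins with the given one. If the walk is closed, then $r=u/(1-p^b)$ lies in $R\cap P(\gamma_0)$ and $w(r)$ is the mean cost of its edges. In particular, all cycles lie in $\Gamma$.

\begin{lemma}\label{graph}
{\bf (a)} A coset of $q(\Z^N)$ contains at most $K$ points of $\Gamma$.\\
{\bf (b)} A walk starting at $q(y)$, $y\in\R^N$, is in $\Gamma$ after $k$ steps if $p^k>(N+1)E\|y\|$.
\end{lemma}

\begin{proof}
The difference of two points as in (a) lies in $q(\Z^N)\cap q([-1,1]^N)$. By Lemma \ref{poly}(b) it is the image of one of the $K$ points of $\kappa^{-1}\Z^N\cap[-1,1]^N$.

In (b), Equation \eqref{walk} shows that the $k$-th vertex is $\gamma=q(y')$, where $y'$ is at distance less than $1/((N+1)E)$ from $[-1,0]^N$. Let $\Pi$ be the box whose $i$-th side is $[-2,-1]$ if $y_i'<-1$, is $[0,1]$ if $y_i'>0$, and is $[-1,0]$ otherwise. Write $y'$ as a convex combination of at most $N+1$ vertices of $q^{-1}(\gamma)\cap\Pi$. One of them, $r$, has coefficient at least $1/(N+1)$, so it is at distance less than $1/E$ from $[-1,0]^N$. Since $r\in E^{-1}\Z^N$, we get $r\in P(\gamma)$.
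\end{proof}

\begin{lemma}\label{mean}
Let $\emptyset\ne\Sigma\subseteq\Lambda$, and let $\omega$ be the least mean cost of a simple cycle reachable from $\Sigma$. Every walk of length $b$ from $\gamma\in\Sigma$ costs at least $\omega b-c\log(2+\|\gamma\|)$, where $c$ is a computable constant. On the set $\{x\in\Zp^N\mid q(x)\in\Sigma\}$ the weight has minimum $\omega$.
\end{lemma}

\begin{proof}
Every vertex begins an infinite walk, so reachable cycles exist by Lemma \ref{graph}(b). By the same lemma, a walk from $\gamma$ stays in $\Gamma$ after $O(\log(2+\|\gamma\|))$ steps. The remainder splits into simple cycles and fewer than $\card(\Gamma)$ further edges. This proves the estimate, and hence $w(x)\ge\omega$. To get equality, follow a walk from $\Sigma$ to an optimal cycle and take $x=u+p^br$, where $r\in R$ comes from that cycle.
\end{proof}

The explicit bounds require one more lemma.

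\begin{lemma}\label{small}
Let $W=\operatorname{span}(C_v)$ and $x\in Y_v$. There is $x'\in x+(L\cap W)$ whose coordinates have the same signs as those of $x$ and which satisfies
\[ \|x'\|\le\|v\|+N\kappa(1+\|v\|). \]
Consequently $(N+1)E(\|x'\|+N\kappa/2)\le B_1$.
\end{lemma}

\begin{proof}
Decompose $x-v\in L_\R$ as in Lemma \ref{poly}(a), and consider a term $\alpha g$ with $\alpha>\|v\|$. Then $g_ix_i>0$ whenever $g_i\ne0$. If the $i$-th coordinate vanishes on $W$, then $x_i=v_i+l_i$ with $l\in L_v$, so $g$ satisfies the inequality of index $i$ (if there is one) in the definition of $C_v$. A point $z$ in the relative interior of $C_v$ satisfies the remaining inequalities strictly. Thus $g+tz\in C_v$ for large $t$, and $g\in W$.

Subtract from each such $\alpha$ the integer that brings it into $(\|v\|,\|v\|+1]$. This defines $x'$. For these terms we still have $g_ix_i'>0$ whenever $g_i\neq 0$, so no sign has changed. Finally, $\|x'\|+N\kappa/2\le2N\kappa(1+\|v\|)$ and $N+1\le2N$.
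\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Let $g_1,\dots,g_m$ generate the monoid $L\cap C_v$. If some $\mu(g_i)<0$, then \eqref{ord} gives $\ord c_{kg_i}=k\mu(g_i)+O(\log k)$, which proves the first assertion. Assume from now on that $\mu\ge0$ on $C_v$.

The set $L_v$ consists of the lattice points of a rational polyhedron ${\mathcal Q}+C_v$, with ${\mathcal Q}$ a polytope. If $L_0$ is the finite set of lattice points in ${\mathcal Q}+\sum_i[0,1]g_i$, then $L_v=L_0+\sum_i\N g_i$. These data can be computed. The $g_i$ with $\mu(g_i)=0$ generate the group $L\cap W$, and the others have $\mu(g_i)>0$. So there are computable $c_1,c_2>0$ with
\[ \mu(l)\ge c_1\|q(v+l)\|-c_2\quad\text{for $l\in L_v$.} \]
Put $\Sigma=q(v+L_v)$; this set is finite if $\mu=0$. We have $X_v=\{x\in\Zp^N\mid q(x)\in\Sigma\}$, so by Lemma \ref{mean} the infimum $w(X_v)$ is attained and equals $\omega$.

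(a) Let $l\in L_v$ and $\gamma=q(v+l)$. Apply \eqref{ord} with the least $b\geq0$ such that $p^b>D(\|v\|+\|l\|)$. Lemma \ref{mean} gives
\begin{equation}\label{lower}
\ord c_l\ge-\delta_p\log_p(1+\|l\|)+c_1\|\gamma\|-c_3\log(2+\|\gamma\|)
\end{equation}
with $c_3$ computable. Hence $\nu_p(T)\ge-\delta_p\log_pT-O(1)$.

For the opposite inequality take $x\in X_v$ with $w(x)=\omega$. Write $x=v+l'+\sum z_ig_i$, where $l'\in L_v$, $z_i\in\Zp$, and the sum is over those $i$ with $\mu(g_i)=0$. For $b\ge1$ set $l=l'+\sum z_i^{(b)}g_i\in L_v$. Then $\mu(l)=\mu(l')$, $\|l\|=O(p^b)$, and $v+l\equiv x\pmod{p^b}$. We may apply \eqref{ord} with $b+O(1)$ digits, of which the first $b$ are those of $x$. This gives $\ord c_l=-\delta_pb+O(1)$ and proves (a).

(b) Suppose that $\omega=w(v)$ and $p^a\equiv1\pmod D$; for the moment we allow $\mu\neq0$. Fix $\gamma\in\Sigma$. Choose $k$ so that $p^k>D\|v\|$ and all walks from $\gamma$ lie in $\Gamma$ from step $k$ on. By Lemma \ref{shift}, $\tau^{k+a}v=\tau^kv$. Let $x\in v+L_v$ satisfy $q(x)=\gamma$, and choose $j$ with $\tau^{k+aj}x=\tau^kv$.

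The vertices $q(\tau^{k+ai}x)$, $0\le i\le j$, lie in $\Gamma$ and in a single coset of $q(\Z^N)$. If $j\ge K$, two of them coincide. The closed walk between them has length $aj'$ for some $j'>0$, and it costs at least
\[ aj'\omega=s_{k+aj}(v)-s_{k+a(j-j')}(v). \]
Deleting its digits from $x$ gives $x'$ with $q(x')=\gamma$ and $\tau^{k+a(j-j')}x'=\tau^kv$. By Lemma \ref{val}, $x'\in v+L_v$. Since $\mu$ vanishes on $W$, Equation \eqref{ord} gives $\ord c_{x'-v}\le\ord c_{x-v}$. Therefore, among the $l\in L_v$ with $q(v+l)=\gamma$, the least ordinal occurs at an $l$ satisfying
\begin{equation}\label{short}
\tau^b(v+l)=\tau^bv,\qquad b=k+a(K-1),
\end{equation}
and so $\|l\|<p^b$. Under the hypothesis of (b) the original $v$ is $p$-integral and $\mu=0$. By Lemmas \ref{graph}(b) and \ref{small}, the least $k$ with $p^k>B_1$ then serves for every $\gamma\in\Sigma$, and $p^b\le B_1p^{aK}$.

(c) To find $\omega$ we must decide whether a vertex $\gamma'$ on a cycle is reachable from~$\Sigma$. By \eqref{walk} this means that
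\[ q(v+l_0)=q\Big(u-\sum_in_ig_i\Big)+p^b\gamma' \]
for some $l_0\in L_0$, $b,n_i\in\N$, and $u\in\{0,\dots,p^b-1\}^N$. By going around the cycle we may assume that all $n_i<p^b$. Expand $u$ and the $n_i$ in base $p$. The condition then says that $\gamma'$ is reachable from the finite set $q(v+L_0)$ in the graph on $\Lambda$ defined with the labels $d-\sum_i\epsilon_ig_i$, where $d$ is as before and $\epsilon_i\in\{0,\dots,p-1\}$. Each step subtracts a bounded vector and divides by $p$, so the reachable set is finite and can be listed. This computes $\omega$ and $\delta_p$.

If $\delta_p>0$, then $\nu_p=-\infty$. If $\delta_p=0$, then \eqref{lower} confines the $l$ with $\ord c_l\le0$ to the fibers of a computable finite subset of $\Lambda$, and \eqref{short} leaves finitely many $l$ to examine.
\end{proof}

\section{Computation of $w(R_\beta)$}

Let $\beta\in A\Zp^N$, and choose $D$ prime to $p$ with $D\beta\in A\Z^N$. In this section we use the graph attached to $L_\R$, so that $q$ may be identified with $A$. Let $G_\beta$ be the strongly connected component of the vertex $\beta$. It is a finite graph that can be written down explicitly. By \eqref{walk}, the elements of $R_\beta$ are the vectors $r$ coming from closed walks at $\beta$.

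\begin{proposition}\label{Rbeta}
Suppose that $R_\beta\neq\emptyset$. Then $w(R_\beta)$ is the least mean cost of a simple cycle of $G_\beta$. It is attained on $R_\beta$ if and only if a simple cycle of this mean cost passes through $\beta$. Moreover, $w(X_v)=w(R_\beta)$ for every $v\in R_\beta$.
\end{proposition}

\begin{proof}
A closed walk at $\beta$ splits into simple cycles of $G_\beta$, one of which contains $\beta$, and its mean cost is a weighted average of theirs. On the other hand, a closed walk at $\beta$ may go around an optimal cycle as often as we please. This proves the first two assertions.

If $v,r\in R_\beta$, then $v-r\in C_v$, so $R_\beta\subseteq X_v$. Given $l\in L_v$, choose $b=\log_p(1+\|l\|)+O(1)$, $b\geq1$, with $\tau^b(v+l)=\tau^bv=v$. The first $b$ digits of $v+l$ label a closed walk at $\beta$, so
\begin{equation}\label{old}
(p-1)\ord c_l\ge b\,\big(w(R_\beta)-w(v)\big).
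\end{equation}
Comparison with Theorem \ref{main}(a) gives $w(X_v)\ge w(R_\beta)$.
\end{proof}

By \eqref{old}, a bounded series with $v\in R$ is $p$-integral. Thus Theorem \ref{main}(a) recovers \cite[Theorem 1.5]{AS1}, together with the rate of growth in the unbounded case.

{\bf Example 1:} Let $A=\{(1,0),(1,1),(1,2)\}$ and $v=(-1,0,-1)$, so that $\beta=(-2,-2)$. Since $(0,-2,0)\in X_v$, we have $w(R_\beta)\le p-1$. For $r\in R_\beta$, each $\eta(p^kr)$ is a positive integer and $\eta(r)=2$, so $w(r)>p-1$ by \eqref{weight}. Hence for every $p$ the infimum $w(R_\beta)$ equals $p-1$ and is not attained.

In such a case no $v\in R_\beta$ gives a $p$-integral series. Allowing exponents outside $[-1,0]$ removes this obstruction.

\begin{proposition}
For every $\beta\in A\Zp^N$ there is $v\in\Zp^N$ of minimal negative support such that $Av=\beta$ and $\Phi_v$ is $p$-integral.
\end{proposition}

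\begin{proof}
By Lemma \ref{mean}, some $u$ minimizes $w$ on $\{x\in\Zp^N\mid Ax=\beta\}$. For $l\in L$, Equation \eqref{weight} gives
\[ w(u+l)-w(u)=(p-1)\big(\card\nsupp(u+l)-\card\nsupp(u)\big), \]
so $u$ has minimal negative support. By Theorem \ref{main}(a), $\Phi_u$ is bounded. Let $v\in u+L_u$ be an exponent whose coefficient has least ordinal. Then $v$ also has minimal negative support, $v+L_v=u+L_u$, and $\Phi_v$ is $p$-integral by Lemma \ref{val}.
\end{proof}

\section{Primes mod $E$}

In this section and the next, $p\nmid E$ and $W=\operatorname{span}(C_v)$. The finite sets $\Sigma$ and $\Gamma$ do not depend on $p$, although the edges do. Let $h,a$ be positive integers with $hp\equiv p^a\equiv1\pmod E$. If $p>B_1$, then by Lemmas \ref{shift}, \ref{graph}, and \ref{small} every walk from $\Sigma$ lies in $\Gamma$ from the first step on, and $\tau^kv=\br{h^kv}$ for all $k\ge1$.

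For $\gamma\in\Sigma\cup\Gamma$, $\gamma'\in\Gamma$, and a positive integer $t$, put
\begin{align*}
\rho(\gamma')&=\min\{-\sigma(r)\mid r\in P(\gamma')\},\\
f_t(\gamma,\gamma')&=\min\{\sigma(d)\mid d\in\{0,\dots,t-1\}^N,\ \gamma=q(d)+t\gamma'\},
\end{align*}
with $\min\emptyset=+\infty$. Thus $f_p(\gamma,\gamma')$ is the least cost of an edge from $\gamma$ to $\gamma'$.

\begin{lemma}\label{linear}
There is a computable $t_0$ such that
\[ f_{t+E}(\gamma,\gamma')=f_t(\gamma,\gamma')+E\rho(\gamma')\quad\text{for all $t\ge t_0$.} \]
\end{lemma}

We deduce Theorem \ref{periodic} before proving the lemma. Let $p>\max(B_1,t_0)$ vary in a fixed class modulo $E$. By the lemma, the set of pairs $(\gamma,\gamma')$ joined by an edge does not vary, and the least costs are affine functions of $p$. Hence $\omega$ is the minimum of a fixed finite list of affine functions. Since $w(v)$ is affine by \eqref{weight}, so is $(p-1)\delta_p$ beyond a computable bound.

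If this affine function is not identically zero, then $\nu_p=-\infty$ beyond a computable bound. Otherwise apply \eqref{short} with $k=1$, so that $b=1+a(K-1)$ is fixed. Then $(p-1)\nu_p+s_b(v)$ is the least cost of a walk of length $b$ from $\Sigma$ to the fixed vertex $q(\br{h^bv})$. This is again a minimum of finitely many affine functions. The sum $s_b(v)$ is affine too, because the digits of $v$ are $\tau^kv-p\tau^{k+1}v$. Theorem \ref{main} handles the finitely many remaining primes, and Theorem \ref{periodic} follows.

\begin{proof}[Proof of Lemma $\ref{linear}$]
Let ${\mathcal P}$ be the polyhedron of all $(d,t)\in\R^{N+1}$ with $0\le d_i\le t-1$ and $\gamma=q(d)+t\gamma'$. We may assume it is nonempty. It is the sum of a polytope and the cone generated by the integer vectors $(-Er,E)$, where $r$ runs over the vertices of $P(\gamma')$. Adding a generator with $-\sigma(r)=\rho(\gamma')$ shows that $f_{t+E}\le f_t+E\rho(\gamma')$.

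If $t$ exceeds a computable bound, then in any such decomposition of a point $(d,t+E)\in{\mathcal P}$ some generator has coefficient at least $1$. Subtracting it gives $(d+Er,t)\in{\mathcal P}$. For integral $d$ we get $f_t\le\sigma(d)+E\sigma(r)\le\sigma(d)-E\rho(\gamma')$, which is the reverse inequality.
\end{proof}

\section{Formulas for large primes}

Consider a walk $\gamma_0\to\dots\to\gamma_b$ with $\gamma_0\in\Sigma\cup\Gamma$ and $\gamma_1,\dots,\gamma_b\in\Gamma$, and give it the cheapest labels. By Lemma \ref{linear} its cost is
\begin{equation}\label{cost}
(p-1)\sum_{k=1}^b\rho(\gamma_k)+O(b),
\end{equation}
uniformly in $p$. If $A$ is nonconfluent, then $\sigma$ factors through $q$ and $\rho=-\sigma$ on $\Gamma$. Every edge $\gamma\to\gamma'$ then costs $\sigma(\gamma)-p\sigma(\gamma')$, and the error term in \eqref{cost} is exactly $\sigma(\gamma_0)-\sigma(\gamma_b)$.

For $p>B_1$, summing the digits of $v$ gives
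\[ s_b(v)=(p-1)\sum_{k=1}^b\eta(h^kv)+\sigma(v)-\sigma(\tau^bv). \]
So if the walk goes from $\Sigma$ to $q(\tau^bv)$, the exponent $v+l$ that it defines satisfies
\begin{equation}\label{ordsum}
\ord c_l=\sum_{k=1}^b\big(\rho(\gamma_k)-\eta(h^kv)\big)+O(b/p).
\end{equation}
In the nonconfluent case this holds for all labels and without the error term. It remains to describe the walks in terms of flats.

Let $F$ be a flat, let $V_F$ be its direction, and let $S_F$ index the coordinates that are constant on $F$. The space $V_F$ is a coordinate subspace. By Lemma \ref{poly}(b), $F$ contains a point $x\in E^{-1}\Z^N$. Let $Q_j(F)$ be the image, under $x'\mapsto\br{jx'}$, of the set of points allowed in \eqref{defe}. Then $Q_j(F)$ consists of the $y$ satisfying
\begin{equation}\label{Q}
y\in\br{jx}+V_F+\Z^N,\qquad y_i=\br{jx_i}\ \ (i\in S_F),\qquad -1<y_i<0\ \ (i\notin S_F).
\end{equation}
Hence $Q_j(F)$ depends on $j$ only modulo $E$, and finitely many such sets occur.

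The set $Q_j(F)$ meets finitely many translates of $V_F$; call the intersections {\it cells}. Each cell lies over a single point of $\Gamma$. The closure of a cell over $\gamma$ is obtained from $P(\gamma)$ by setting each coordinate prescribed in the definition of $F$ equal to $0$ or $-1$. It is therefore a face of $P(\gamma)$, with vertices in $E^{-1}\Z^N$. It follows that $e_j(F)\in E^{-1}\Z$. Put $\Gamma_j(F)=q(Q_j(F))$. By choosing a cell on which the infimum of $-\sigma$ is least, we see that
\begin{equation}\label{best}
\rho(\gamma)-\eta(jv)\le e_j(F)\quad\text{for some $\gamma\in\Gamma_j(F)$.}
\end{equation}

Let $u\in v+L_v$, so that $\br{ju}=\br{jv}$, and let $z$ be in the relative interior of $C_v$. For small $\epsilon>0$, condition \eqref{Q} shows that $\br{jv}-\epsilon z\in Q_j(u+W)$. Thus
\begin{equation}\label{top}
q(\br{jv})\in\Gamma_j(u+W)\quad\text{and}\quad e_j(u+W)\le0.
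\end{equation}

Theorem \ref{formula} rests on the following lemma.

\begin{lemma}\label{key}
{\bf (a)} If $p>B_0$ and $F\subseteq F'$ are flats, there is an edge from every vertex of $\Gamma_j(F)$ to every vertex of $\Gamma_{jh}(F')$.\\
{\bf (b)} If $p>B_1$, there is an edge from the vertex $q(F)\in\Sigma$ to every vertex of $\Gamma_h(F)$.\\
{\bf (c)} If $p>B_1$ and $x\in v+L_v$, there are flats $F_1\subseteq F_2\subseteq\cdots$ such that
\[ \rho(q(\tau^kx))-\eta(h^kv)\ge e_{h^k}(F_k)\quad\text{for all $k\ge1$.} \]
\end{lemma}

We grant the lemma for now. For $x\in Y_v$, let $F(x)$ be the smallest flat containing $x$, obtained by prescribing all integer coordinates of $x$. If $x$ is rational and $j$ is prime to $E$ and to the denominators of $x$, then $\br{jx}\in Q_j(F(x))$, so
\begin{equation}\label{own}
\eta(jx)-\eta(jv)\ge e_j(F(x)).
\end{equation}

\begin{proof}[Proof of Theorem $\ref{formula}$]
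Apply \eqref{own} to $x\in X_v$ and $j=p^k$, and average over $k$. By \eqref{weight} we obtain $0\le\delta_p\le\delta_p^*$.

Let $p>B_0$ and let $F$ be a flat realizing $\delta_p^*$. For $k$ modulo $a$, choose $\gamma_k\in\Gamma_{h^k}(F)$ as in \eqref{best}. By Lemma \ref{key}(a) these vertices form a closed walk. To reach it from $\Sigma$, take $x\in F\cap E^{-1}\Z^N$. For large $k$ the walk of $x$ arrives at $q(\br{h^kx})\in\Gamma_{h^k}(F(x))$, which is joined to $\gamma_{k+1}$ because $F(x)\subseteq F$. So $\omega$ is at most the mean cost of the closed walk. By \eqref{cost} and \eqref{weight},
\[ \omega\le w(v)-(p-1)\delta_p^*+O(1), \]
with no error term if $A$ is nonconfluent. Since $\delta_p^*$ takes finitely many values, this proves all the assertions about $\delta_p$ and about boundedness.

Now let $p>B_1$, and take a chain $F_1\subseteq\dots\subseteq F_b\subseteq u+W$ with $b\geq1$ and $u\in v+L_v$. Choose $\gamma_k\in\Gamma_{h^k}(F_k)$ as in \eqref{best}. By Lemma \ref{key}(a),(b) and \eqref{top}, there is a walk
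\[ q(u)\to\gamma_1\to\dots\to\gamma_b\to q(\tau^{b+1}v). \]
Its last vertex contributes at most $0$ to \eqref{ordsum}, so
\[ \nu_p\le\sum_{k=1}^be_{h^k}(F_k)+O(b/p). \]
On the other hand, Lemma \ref{key}(c) shows that the sum in \eqref{ordsum} is always at least $\nu_p^*$. For nonconfluent $A$ the error terms vanish, and $\nu_p=\nu_p^*$.

For general $A$, fix a class of $p$ with $\delta_p^*=0$. For each flat $F$, any $a$ consecutive numbers $e_{h^k}(F)$ then have nonnegative sum. A chain has at most $N+1$ distinct members, so $\nu_p^*$ is finite. It is attained, since all the sums lie in $E^{-1}\Z$. Using an optimal chain we get $\nu_p\le\nu_p^*+O(1/p)$. By \eqref{short}, $\nu_p$ is attained on a walk of length $1+a(K-1)$ with cheapest labels, so \eqref{ordsum} gives $\nu_p\ge\nu_p^*-O(1/p)$.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{key}$]
We prove (a) and (b) together. Fix $x\in F\cap E^{-1}\Z^N$. In case (a), let $y\in Q_j(F)$ lie over the initial vertex. In case (b), put $F'=F$, $j=1$, and $y=x$, after first translating $x$ and $F$ as in Lemma \ref{small}; by \eqref{Q} the translation changes neither $q(F)$ nor $Q_h(F)$. In both cases the hypothesis on $p$ gives
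\begin{equation}\label{room}
\frac p{(N+1)E}>\|y\|+\frac{N\kappa}2.
\end{equation}

Take a cell of $Q_{jh}(F')$ over the terminal vertex, and let $y'$ be the barycenter of a maximal affinely independent set of vertices of its closure. Then $y'$ lies in the cell, and for $i\notin S_{F'}$ the coordinate $y_i'$ is at distance at least $1/((N+1)E)$ from both $0$ and $-1$. Since $V_F\subseteq V_{F'}$ and $ph\equiv1\pmod E$, we have
\[ y-py'\in(1-ph)jx+V_{F'}+\Z^N=V_{F'}+\Z^N. \]
By Lemma \ref{poly}(a) there is $d\in\Z^N$ such that $d-(y-py')$ lies in $V_{F'}$ and has norm at most $N\kappa/2$. In particular, $q(y)=q(d)+pq(y')$.

We check that $d$ is a label. For $i\notin S_{F'}$, inequality \eqref{room} gives $0<d_i<p$. For $i\in S_{F'}\subseteq S_F$ we have $y_i\in E^{-1}\Z$, $p>E|y_i|$, and $y_i'=\br{hy_i}$. By Lemma \ref{shift}, $y_i'=\tau y_i$, so $d_i=y_i-py_i'$ is the first digit of $y_i$.

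For (c), consider the boxes $\Pi_k=x^{(k)}+p^k[-1,0]^N$. They have integer corners, and $\Pi_k\subseteq\Pi_{k+1}$. Put $\gamma_k=q(\tau^kx)$, which lies in $\Gamma$ for $k\geq1$. The map $r\mapsto x^{(k)}+p^kr$ carries $P(\gamma_k)$ onto $(x+W)\cap\Pi_k$. Let $F_k$ be the affine hull of this nonempty polytope. It is obtained from $x+W$ by turning some of the inequalities defining $\Pi_k$ into equalities, so it is a flat, and $F_k\subseteq F_{k+1}$.

If $r$ is a vertex of $P(\gamma_k)$, then $x'=x^{(k)}+p^kr$ lies in $F_k\cap E^{-1}\Z^N$. We have $h^kx'\equiv r\pmod{\Z^N}$, with $x_i'\ge0$ if $r_i=0$ and $x_i'<0$ if $r_i=-1$. Hence $\br{h^kx'}=r$. The affine hull of $P(\gamma_k)$ is $r+V_{F_k}$, so by \eqref{Q} its relative interior lies in $Q_{h^k}(F_k)$. Taking the infimum of $-\sigma$ proves (c).
\end{proof}

\begin{proof}[Proof of Corollary $\ref{christol}$]
By Theorem \ref{formula}(a) and Dirichlet's theorem, (i) and (ii) both say that $\nu_p^*=0$ for every invertible class modulo $E$. Considering chains of length one, we see that this holds if and only if all $e_j(F)$ are nonnegative.

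This condition implies (iii) by \eqref{own}, since $j$ can be made prime to $E$ without changing it modulo the denominators of $x$ and $v$. Conversely, the points allowed in \eqref{defe} form an open subset of $F$ on which $\eta(jx)$ is continuous. Because $F$ meets $E^{-1}\Z^N$, its rational points with denominators prime to $j$ are dense. So (iii) gives $e_j(F)\ge0$.
\end{proof}

In the range considered in \cite{AS1} we have $L_v\subseteq C_v$, so $Y_v=v+W$ is itself a flat. It is the only one needed.

\begin{corollary}\label{cube}
Let $v\in(\Q\cap[-1,0])^N$. For all large $p$, and for all $p>B_0$ if $A$ is nonconfluent, $\Phi_v$ is $p$-integral if and only if $e_{p^k}(Y_v)\ge0$ for all $k\in\N$.
\end{corollary}

\begin{proof}
Put $v'=v-\epsilon z$, with $z$ and $\epsilon$ as in the derivation of \eqref{top}. The coordinates that are nonconstant on $Y_v$ take values in $(-1,0)$ at $v'$. Let $x$ be allowed in \eqref{defe} for a flat $F$. If $jx_i\in\Z$, then $i\in S_F$, so $x_i\in E^{-1}\Z$ and therefore $x_i\in\Z$. As $x$ moves toward $v'$, such a coordinate, unless constant on $Y_v$, decreases if $x_i\ge0$ and increases if $x_i<0$. Hence for small $t>0$ the point $x_t=x+t(v'-x)$ is allowed for $Y_v$, and $\eta(jx_t)\to\eta(jx)$ as $t\to0$.

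Thus $e_j(Y_v)\le e_j(F)$ for every $F$, and $e_j(Y_v)\le0$ by \eqref{top}. So $\delta_p^*=0$ exactly when all $e_{p^k}(Y_v)$ are nonnegative. Now apply Theorem \ref{formula}, recalling from Section 3 that boundedness and integrality coincide for $v\in R$.
\end{proof}

\section{Classical hypergeometric series}

Let $U_i$ and $U_k'$ be finitely many nonzero linear forms in $r$ variables, with coefficients in $\N$, such that $\sum_iU_i=\sum_kU_k'$ and every variable occurs. Let $\theta_i,\theta_k'\in\Q\cap(0,1]$ have least common denominator $D$. Consider the series
\begin{equation}\label{horn}
\sum_{m\in\N^r}\frac{\prod_i(\theta_i)_{U_i(m)}}{\prod_k(\theta_k')_{U_k'(m)}}\,t^m,
\end{equation}
where $(\theta)_m=\theta(\theta+1)\cdots(\theta+m-1)$. For $j$ prime to $D$, let $\theta^{[j]}\in(0,1]$ be congruent to $j\theta$ modulo $\Z$, and define the $\Z^r$-periodic function
\[ \xi_j(y)=\sum_i\big\lfloor1-\theta_i^{[j]}+U_i(y)\big\rfloor-\sum_k\big\lfloor1-(\theta_k')^{[j]}+U_k'(y)\big\rfloor. \]
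Theorem 5.6 of \cite{AS2} says that \eqref{horn} is integral at a prime $p\nmid D$ if $\xi_j\ge0$ for every power $j$ of $p$. Hence it is integral at all $p\nmid D$ if all $\xi_j\ge0$ \cite[Corollary 5.7]{AS2}. The converse of the latter statement is left open there. We prove it one prime at a time.

As in \cite[Section 5]{AS2}, take a nonconfluent $A$ whose lattice $L$ consists of the vectors $l(m)=(-m,-U(m),U'(m),m)$, $m\in\Z^r$, and take $v=(-{\bf 1},-\theta,\theta'-{\bf 1},{\bf 0})$. Then $L_v=l(\N^r)$, and the $c_{l(m)}$ are, up to sign, the coefficients of \eqref{horn}.

\begin{proposition}
For $p>B_0$, the series \eqref{horn} is $p$-integral if and only if $\xi_j\ge0$ for every power $j$ of $p$. In particular, if it is $p$-integral for almost all $p$, then $\xi_j\ge0$ for all $j$ prime to $D$.
\end{proposition}

\begin{proof}
The points of $Y_v$ are $x=v-l(y)/j$, $y\in\R^r$, and no coordinate is constant. If no coordinate of $jx$ is an integer, then, since $\sigma(l(y))=0$,
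\[ \eta(jx)-\eta(jv)=-\sum_{i=1}^N\big\lfloor l_i(y)-\br{jv_i}\big\rfloor=\xi_j(y). \]
The last step uses $-\lfloor t\rfloor=\lfloor1-t\rfloor$ for $t\notin\Z$, by which the first $r$ and last $r$ terms cancel. For any $y$ and small $\epsilon>0$, the point $y+\epsilon{\bf 1}$ is of this kind and gives the same value of $\xi_j$. Therefore $e_j(Y_v)=\min\xi_j$. Apply Corollary \ref{cube}, and Dirichlet's theorem for the last assertion.
\end{proof}

Outside $[-1,0]^N$ the smaller flats do matter.

{\bf Example 2:} Take $A$ with $L=\Z(-2,1,1,-2,1,1,-3,3)$, and let
\[ v=(-1,0,0,-1,0,0,-2,2). \]
The coefficients are $\pm2\binom{2m}m^2/(3m+2)$, $m\in\N$, and $\eta(jv)=3$. On the line $Y_v$, the first three coordinates sum to $-1$, so they contribute a positive integer to $\eta(jx)$. The same holds for the next three. The last two contribute $1$ unless both vanish. Hence $e_j(F)\ge0$ for every flat except the point
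\[ F=\big\{\big(\tfrac13,-\tfrac23,-\tfrac23,\tfrac13,-\tfrac23,-\tfrac23,0,0\big)\big\}, \]
where $e_j(F)=1$ for $j\equiv1$ and $e_j(F)=-1$ for $j\equiv2\pmod3$. By Theorem \ref{formula}, for large $p$ we have $\nu_p=0$ if $p\equiv1$ and $\nu_p=-1$ if $p\equiv2\pmod3$. So the series is bounded at all large primes and integral at half of them. Since $D=1$, the modulus $E$ cannot be replaced by $D$.

We finish by showing that the bounds in Theorem \ref{formula}(a) have the right order. For ${}_sF_{s-1}$ one takes for $A$ the unit vectors of $\Z^{2s-1}$ together with $(1,\dots,1,-1,\dots,-1)$, where $1$ occurs $s$ times \cite[Section 4]{AS1}. Then $\kappa=1$ and $E=D$. Counting multiples of $p^k$ gives, for $\theta\in\Zp$ with $\theta>0$,
\begin{equation}\label{poch}
\ord(\theta)_m=\ord m!+\card\{k\ge1\mid m^{(k)}>(-\theta)^{(k)}\}.
\end{equation}

{\bf Example 3:} Let $D\ge3$, let $\ell\equiv1\pmod D$ be prime, and consider the series ${}_2F_1(1/D,1;2\ell/D;t)$. Here $v=(-1/D,-1,2\ell/D-1,0)$, so $\ell=D(1+\|v\|)/2$. For a prime $p\equiv1\pmod D$ with $p>2\ell$ we have
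\[ (-1/D)^{(k)}=(p^k-1)/D\le2(p^k-\ell)/D=(-2\ell/D)^{(k)}, \]
so the series is $p$-integral by \eqref{poch}. Taking $p$ large, we get $\nu_\ell^*=\nu_p^*=0$. But the coefficient of $t$ is $1/(2\ell)$, so $\nu_\ell<0$. Thus $B_1$ cannot be replaced by any bound smaller than $D(1+\|v\|)/2$.

{\bf Example 4:} Let $p\ge5$, put $D=2(p-1)$, and consider
\[ {}_3F_2(3/D,\,p/D,\,p/D;\ 2/D,\,1;\ t), \]
for which $v=(-3/D,-p/D,-p/D,2/D-1,0,0)\in R$. The digits of $-3/D$, $-p/D$, and $-2/D$ have period two and begin with
\[ \big(\tfrac{p+3}2,1\big),\qquad\big(0,\tfrac{p+1}2\big),\qquad(1,1), \]
respectively. Write $m=\sum m_kp^k$. By \eqref{poch}, the $m$-th coefficient has ordinal $\sum_{k\ge1}\chi_k$, where
\[ \chi_k=[m^{(k)}>(-3/D)^{(k)}]+2[m^{(k)}>(-p/D)^{(k)}]-[m^{(k)}>(-2/D)^{(k)}] \]
and a bracket is $1$ or $0$ according as its condition holds or fails. For odd $k$ we have $\chi_k\ge0$ if $m_{k-1}=0$, and $\chi_k\ge1$ otherwise. For even $k$, the equality $\chi_k=-1$ requires $(-2/D)^{(k)}<m^{(k)}\le(-3/D)^{(k)}$. This forces $m_{k-1}=1$ and $m_{k-2}\ge1$, hence $\chi_{k-1}\ge1$. So the series is $p$-integral, and $\delta_p=0$.

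On the other hand, the point $x=v+\frac5{2D}(1,1,1,-1,-1,-1)$ of $Y_v$ has its fourth coordinate in $(-2,-1)$ and the others in $(-1,0)$. Hence $e_1(Y_v)\le\eta(x)-\eta(v)=-1$, and \eqref{top} gives $\delta_p^*>0$. Since $p>D/2$, the bound $B_0$ cannot be replaced by $D/2$ in Theorem \ref{formula} or in Corollary \ref{cube}.

\begin{thebibliography}{99}

\bibitem{AS1} A. Adolphson and S. Sperber. On the $p$-integrality of $A$-hypergeometric series. arXiv:1311.5252.

\bibitem{AS2} A. Adolphson and S. Sperber. On integrality properties of hypergeometric series. Funct. Approx. Comment. Math. {\bf 65} (2021), 7--31. Numbering as in arXiv:1905.03235.

\bibitem{B} R. Blache. $p$-Density, exponential sums and Artin--Schreier curves. arXiv:0812.3382.

\bibitem{CF} X. Caruso and F. F\"urnsinn. Algorithms for algebraic and arithmetic attributes of hypergeometric functions. arXiv:2601.16105.

\bibitem{CFV} X. Caruso, F. F\"urnsinn, and D. Vargas-Montoya. Galois groups of reductions modulo $p$ of $D$-finite series. arXiv:2504.09429.

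\bibitem{C} G. Christol. Fonctions hyperg\'eom\'etriques born\'ees. Groupe de travail d'analyse ultram\'etrique {\bf 14} (1986--87), exp.\ no.~8.

\bibitem{D} B. Dwork. On $p$-adic differential equations IV. Generalized hypergeometric functions as $p$-adic analytic functions in one variable. Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 6} (1973), 295--315.

\bibitem{FGM} C. Franc, T. Gannon, and G. Mason. On unbounded denominators and hypergeometric series. J. Number Theory {\bf 192} (2018), 197--220.

\bibitem{L} E. Landau. Sur les conditions de divisibilit\'e d'un produit de factorielles par un autre. Nouv. Ann. Math. (3) {\bf 19} (1900), 344--362.

\bibitem{SST} M. Saito, B. Sturmfels, and N. Takayama. Gr\"obner Deformations of Hypergeometric Differential Equations. Springer, Berlin, 2000.

\bibitem{St} B. Sturmfels. Gr\"obner Bases and Convex Polytopes. University Lecture Series 8, Amer. Math. Soc., Providence, 1996.

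\end{thebibliography}

\end{document}
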